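\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{\it Remark}

\newcommand{\bP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cF}{\mathcal F}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Exc}{\operatorname{Exc}}

\begin{document}

\title[Symplectic singularities with small singular locus]{Symplectic singularities with small singular locus admitting symplectic resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the symplectic singularities of dimension $2n$ that admit a projective symplectic resolution and whose singular locus has normal irreducible components of dimension at most $n-4$. Up to a smooth factor, they are minimal nilpotent orbit closures of type $A$ or members of one explicit series of toric hyperk\"ahler varieties. The bound is optimal up to the additive constant, and some condition on the components is necessary.
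\end{abstract}

\maketitle

\section{Introduction}

Following Beauville \cite{Bea}, a normal singularity is \emph{symplectic} if its smooth locus has a holomorphic symplectic form that stays regular on a resolution. The resolution is \emph{symplectic} if the form also stays nondegenerate. Such resolutions are rare, and one would like to list the singularities that have one.

For surfaces the list consists of the rational double points. In higher dimension the basic example is $X_c=\overline{\cO}_{\min}(\mathfrak{sl}_{c+1})$, resolved by $T^*\bP^c$. Duo Li and Yanjie Li \cite{LL} proved that the $X_c$ are the only \emph{isolated} symplectic singularities of dimension at least four with a projective symplectic resolution. This completed work of Wierzba and Wi\'sniewski in dimension four \cite{WW}, of Cho, Miyaoka and Shepherd-Barron \cite{CMSB}, and of Brion and Fu in weight one \cite{BF}. Through Kaledin's product decomposition \cite{Kal}, results of this kind describe a small contraction at a \emph{general} point of its singular locus, as in \cite{ASV}. They say nothing about the special points, where fibres degenerate or different families of fibres meet.

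We classify these points as well, allowing the singular locus to have almost half the dimension. One further series occurs. Let $X(p,q,r)$ be the Hamiltonian reduction of $T^*(\C^p\oplus\C^q\oplus\C^r)$ by the torus $\{t_1t_2t_3=1\}$ scaling the three summands. It is a toric hyperk\"ahler variety of dimension $2(p+q+r-2)$. We call a germ \emph{standard} if it is analytically the product of a smooth germ with a point, with $(X_c,0)$, or with $(X(p,q,r),0)$.

\begin{thm}\label{thm:main}
Let $(X,o)$ be an algebraic symplectic singularity of dimension $2n\ge4$ admitting a projective symplectic resolution. Assume one of the following.
\begin{enumerate}
\item[(a)] $\dim\Sing X\le n-4$, and each irreducible component of the analytic germ $(\Sing X,o)$ is locally irreducible (for instance, normal).
\item[(b)] $\dim\Sing X\le\max(0,n-3)$, and $\Sing X$ is smooth away from $o$.
\end{enumerate}
Then $(X,o)$ is standard.
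\end{thm}

The theorem of \cite{LL} is the case $\dim\Sing X=0$. In a smaller range no hypothesis on the shape of $\Sing X$ is needed.

\begin{cor}\label{cor:third}
An algebraic symplectic singularity with a projective symplectic resolution is standard if $\dim X\ge14$ and $\dim\Sing X\le\frac13\dim X$.
\end{cor}

The product $X_c\times X_c$ satisfies both shape conditions, has $\dim\Sing X=n$, and is not standard. So only the additive constants in Theorem~\ref{thm:main} can be improved; we have not found the best ones. Without a shape condition there are counterexamples with $\dim\Sing X=\frac37(\dim X+2)$, see Remark~\ref{rem:quiver}. We do not know whether $\frac13$ can be raised towards $\frac37$ in Corollary~\ref{cor:third}.

As in \cite{LL}, we pass to a cone using \cite{XZ,Oda} and use that only the weights $0,1,2$ occur along the source $M$ of the $\C^*$-action. For Picard number one we study minimal rational curves through a general point of $M$. The arguments are modelled on the projective geometry of Ein \cite{Ein} and Sato \cite{Sato} and on Hwang's study of linear varieties of minimal rational tangents \cite{Hwa}. The main step is to exclude a web of projective spaces on $M$ (Proposition~\ref{prop:web}). For higher Picard number we follow the exceptional fibre through a sequence of flops, extending the use of Mukai flops in \cite{CMSB,WW,LL}.

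\section{$\C^*$-action of weight $2$}

Write $\dim\Sing X=2d$ and $k=n-d$. The case $n=2$ is \cite{WW}, so we assume
\[
k\ge d+3 .
\]
By \cite{Kal}, $X$ has finitely many symplectic leaves and is locally a product along each. A symplectic resolution $\pi:Y\to X$ is semismall, so $\Exc(\pi)$ has codimension at least $k$. Over a leaf, its symplectic form $\omega$ is pulled back from the leaf; in particular the fibres are isotropic.

\subsection{The standard resolutions}\label{ss:models}
Take $u\in\C^p$, $v\in\C^r$, $w\in\C^q$ of weights $(1,0)$, $(0,1)$, $(-1,1)$ under $(\C^*)^2$, with dual variables $u^*,v^*,w^*$. The resolution $Y(p,q,r)$ is the quotient of
\[
u^*u=w^*w=-v^*v,\qquad (u,w^*)\ne0,\quad (v,w)\ne0,\quad (u,v)\ne0 .
\]
In our range $p+q,\,q+r,\,p+r\ge k+1$ and $p+q+r\le n+2$, so $p,q,r\ge3$. The singular locus has the three components $X_{p-1},X_{r-1},X_{q-1}$, and over them lie
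\[
P_1=\{v^*=w^*=0\},\qquad P_2=\{u^*=w=0\},\qquad P_3=\{u^*=v^*=0\}.
\]
We read off the following facts.
\begin{itemize}
\item $P_1$ is a $\bP^{q+r-1}$-bundle over $T^*\bP^{p-1}$, and $P_2$ is a $\bP^{p+q-1}$-bundle over $T^*\bP^{r-1}$. Let $\beta_1,\beta_2$ be the classes of their lines.
\item The fibre over the vertex is $D_1\cup D_2$. Here $D_1\subset P_1$ is the bundle of lines in $\cO^r\oplus\cO(-1)^q$ over $\bP^{p-1}$, and symmetrically for $D_2$. Curves in this fibre have class in $\mathbb N\beta_1+\mathbb N\beta_2$. Those with class in $\mathbb N\beta_i$ lie in fibres of $P_i$.
\item The general fibre of $P_3$ is a $\bP^{p+r-1}$ with line class $\beta_3=\beta_1+\beta_2$. Along $P_1\cap P_2=\bP^{p-1}\times\bP^{r-1}$, the variety $P_3$ has the singularity $w^*w=0$. Elsewhere it is locally an open subset of a projective bundle extending these fibres.
\item For $i\neq j$, the intersection $P_i\cap P_j$ contains a curve of class $\beta_j$.
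\end{itemize}
GIT quotients provide the ample models of all local divisor classes. Hence every projective symplectic resolution of a singular standard germ is $T^*\bP^c$ or some $Y(p,q,r)$, times a smooth factor, and its intermediate contractions have standard germs.

A \emph{theta point} is a point with germ $X(p,q,r)\times\C^{2j}$, and a \emph{theta fibre} is the fibre over it. A \emph{plane} is a fibre of $P_1$ or $P_2$, or a positive-dimensional fibre over any other standard point. Planes have dimension at least $k$. Every small deformation of a line in a plane is again a line in a plane.

\begin{lem}\label{lem:plane}
Assume (a) or (b), and let $\pi(z)$ be a standard point. Rational curves of minimal degree through $z$ are lines in planes. Those belonging to one irreducible component of $\Hom(\bP^1,Y)$ lie in a single plane.
\end{lem}

\begin{proof}
Only theta fibres need comment. By the description of the curve classes, a minimal curve through $z$ has class $\beta_1$ or $\beta_2$. If lines of $P_1$ and $P_2$ were in the same component, two branches of $\Sing X$ at $\pi(z)$ would belong to one irreducible component.
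\end{proof}

\subsection{A minimal counterexample}
We use two analytic results.

By \cite{Oda}, every symplectic singularity is analytically the vertex of an affine cone whose smooth locus has a hyperk\"ahler cone metric $g$ and a parallel algebraic symplectic form $\omega$ of weight $2$. The potential $r^2$ is plurisubharmonic and comparable to a continuous proper homogeneous function. The Reeb flow is periodic (this is in the revised version), and reflexive one-forms of weight one are parallel.

By \cite[Theorem~1.2]{CC}, a positive current $\varpi$ with bounded potential in a K\"ahler class on a compact normal space dominates a K\"ahler form, provided three conditions hold. It is smooth off a divisor on the regular locus. Its volume density is in $L^{1+\epsilon}$ and has integrable logarithm. Finally, $\operatorname{Ric}\varpi\ge-A\varpi$ on the regular locus.

\begin{prop}\label{prop:cone}
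If Theorem~\ref{thm:main} fails, there is a counterexample of minimal dimension which is an affine cone $X$ with vertex $o$ such that:
\begin{enumerate}
\item every point other than $o$ is standard;
\item if a projective symplectic resolution factors as $Y\to Y'\to X$, with $Y'\ne X$ normal and projective over $X$, then every point of $Y'$ is standard;
\item $X$ has a good $\C^*$-action for which $\omega$ has weight $2$ and no nonzero function has weight $1$.
\end{enumerate}
\end{prop}

\begin{proof}
Among counterexamples of minimal dimension take one of maximal normalized volume. This is possible because these volumes are bounded and accumulate only at $0$ \cite{XZvol}. Replace it by its cone. The cone and its completion have the same class group \cite{Fle}, so the resolution algebraizes as the ample model of a divisor.

Suppose homogeneous functions satisfy $\{f,f'\}=1$. Their Hamiltonian fields have negative degree, so they split off a factor $\C^2$. A general fibre of $Y\to\C^2$ resolves the other factor, which is standard by minimality. Applied to the cone of any germ under consideration, this shows that points on positive-dimensional leaves are standard. This gives (1).

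A positive-dimensional leaf of $Y'$ cannot lie over $o$, so its general point is governed by (1). It follows that the germs of $Y'$ again satisfy (a) or (b). Those over $o$ have strictly larger volume \cite[Corollary~2.11]{LX}. This gives (2).

For (3) we adapt the $\mathrm{Sp}(1)$ argument of \cite[Proposition~2.1]{LL} to a singular link; compare \cite[\S6.4]{NO}. Let $L=\{r=1\}\cap X_{\rm reg}$ and let $\varphi$ be the Euclidean distance to $\Sing X$ in an affine embedding.

First, $\varphi$ is Lipschitz on $(L,g)$. Choose $\mu$ so that $r^{1/\mu}$ has degree one for the effective integral grading, and let $\overline X=\operatorname{Proj}\C[X][s]$ with $\deg s=1$. Put $\tau=\log r^2$. Choose an increasing function $F$ with $F''>0$, equal to $e^\tau$ for $r\le2$ and to $a\log(1+e^{\tau/\mu})+a'$ for large $r$. Then $\varpi=dd^cF(\tau)$ has bounded potential in a K\"ahler class on $\overline X$ and is smooth on $\overline X_{\rm reg}$. Its volume form is a constant times $G\,|\omega^n|^2$, where $G=F''(F')^{2n-1}e^{-2n\tau}$. This is comparable to an adapted measure of the klt variety $\overline X$, so the density condition holds. The Ricci eigenvalues $-(\log G)'/F'$ and $-(\log G)''/F''$ are bounded. So $\varpi$ dominates a K\"ahler form, as required.

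Second, $\operatorname{vol}(L\cap\{\varphi\le\epsilon\})=O(\epsilon^3)$. Indeed, in the coordinate charts of the standard resolutions, the $\epsilon$-tube around a branch of $\Sing X$ lies in a set $\{|x|\,|x^*|\le C\epsilon\}$, with $x,x^*\in\C^2$ among the coordinates.

The fields $Ir\partial_r,Jr\partial_r,Kr\partial_r$ define a volume-preserving local action of $\mathrm{Sp}(1)$ on $L$. Let $h_s(t)$ be a smooth homotopy of based loops in $\mathrm{Sp}(1)$ from the constant loop to $e^{2\pi it}$. For $x\in L$ with $\varphi(x)>\epsilon$, define $h_s(t)x$ by flowing in $s$. If this fails by $s=1$, there is a first $s$ at which $\varphi$ reaches $\epsilon$. Then $\varphi(h_{s'}(t')x)\le C\epsilon$ at some point of a fixed $\epsilon$-grid with $s'\le s$. Each of the $O(\epsilon^{-2})$ maps $h_{s'}(t')$ is injective and volume-preserving where defined. So such $x$ have measure $O(\epsilon)$. Thus for almost every $x$ the homotopy lifts, and the Reeb orbit closes at time $2\pi$. Hence all weights are integers.

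Finally, let $f\ne0$ have weight one. Then $df$ is parallel, and so is the $(1,0)$-form $J\overline{df}$. The latter is therefore $df'$ for some $f'$ of weight one, and $\{f,f'\}$ is a nonzero constant. This would make $X$ standard.
\end{proof}

We fix such an $X$, a projective symplectic resolution $\pi:Y\to X$, and $E=\pi^{-1}(o)_{\rm red}$. Points of $E$ are called \emph{central}. The action lifts to $Y$ \cite{Nam}, and $E$ is connected and covered by rational curves \cite{Kaw}. By Ran \cite[Corollary~5.1]{Ran}, every component of $\Hom(\bP^1,Y)$ consisting of nonconstant maps has dimension at least $2n+1$. Since these maps land in $\Exc(\pi)$,
\begin{equation}\label{eq:ran}
\dim_{[f]}\Hom(\bP^1,Y;\,0\mapsto f(0))\ge k+1 .
\end{equation}

\section{Minimal rational curves through the source}

\subsection{Bia\l ynicki-Birula decomposition}
Let $M$ be the source of $Y$, let $m=\dim M$, and let $Y^\circ\to M$ be its open attracting cell. As in \cite{LL},
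\[
T_Y|_M=T_M\oplus E_1\oplus\Omega_M
\]
with weights $0,1,2$, and $E_1$ is symplectic of rank $2(n-m)$. A fibre $Y^\circ_y$ has coordinates $(v,\eta)\in E_{1,y}\times T_y^*M$, and $\omega|_{Y_y^\circ}$ comes from $E_{1,y}$. The fixed locus of $\iota=-1\in\C^*$ in $Y^\circ$ is $T^*M$. Since $E$ is isotropic and invariant, $E\cap Y_y^\circ$ has isotropic image in $E_{1,y}$. For the same reason,
\begin{equation}\label{eq:conormal}
\text{central covectors at a general point of a subvariety $Z\subset M$ are conormal to $Z$.}
\end{equation}

Fix a very general $y\in M$, and let $\delta$ be the minimal degree of a rational curve in $Y$ through $y$. Let $\cK$ be the scheme of pointed rational curves of degree $\delta$ with marked point at $y$. It is projective, and $\dim\cK\le n-1$ by bend-and-break. No rational curve of smaller degree passes near $y$ or meets $Y_y^\circ$.

A fixed point of $\cK$ is either a curve in $M$ or the closure of an orbit $(tv,t^2\eta)$, with $v\neq0$ by \eqref{eq:conormal}. Write $\cK^0$ and $\cK^1$ for these two fixed loci. The curves in $\cK^0$ are free in $M$ and immersed at $y$ \cite[Theorem~3.3]{Keb}. A nonempty closed invariant subset of $\cK$ has a fixed point, so all curves in $\cK$ are immersed at $y$. We get the tangent map
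\[
\tau:\cK\to\bP(T_yM\oplus E_{1,y}).
\]
It is finite, because a contracted section of a ruled surface has negative square.

Call $\Lambda\subset\cK$ \emph{linear} if $\tau$ maps it isomorphically onto a linear subspace. If $\dim\Lambda=j-1$, contracting the marked section of the universal curve gives a finite map $\bP^j\to Y$. A limit of linear subvarieties is finite and birational over a linear subspace, hence linear. This also holds when the marked point moves. So a plane $\bP^c$ through $z\in Y_y^\circ$ with lines of degree $\delta$ has as its \emph{limit}, for $t\to0$, an invariant linear subvariety of $\cK$ of dimension $c-1\geq k-1$.

\begin{lem}\label{lem:orbit}
Let $\gamma\in\cK^1$, and let $A_0\oplus A_1\subset T_yM\oplus E_{1,y}$ be the fibre of the positive part of $\gamma^*T_Y$.
\begin{enumerate}
\item $\cK$ and $\Hom(\bP^1,Y)$ are smooth at $\gamma$. The map $\tau$ is an immersion there, with isotropic affine tangent space $A_0\oplus A_1$.
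\item The negative weights at $\gamma(\infty)$ all equal $-1$, and there are $\dim A_0+1$ of them.
\item The pointed curves flowing to $\gamma$ correspond bijectively, by their marked points, to
\[
P_\gamma=\{(v,\eta):v\in A_1^\perp,\ \eta|_{A_0}=Q_\gamma(v)\}\subset Y_y^\circ
\]
for some quadratic map $Q_\gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Split $\gamma^*T_Y$ equivariantly into summands $\cO(a)$ of weight $w\in\{0,1,2\}$ at $0$. The form $\omega$ pairs $(w,a)$ with $(2-w,-a)$, and the monomial $t^i$ in a summand has weight $w-i$. Thus $H^1(\gamma^*T_Y)$ has positive weights and equivariant maps are unobstructed. Generic smoothness of their evaluation to $M$ gives $a\ge0$ for $w=0$, hence $a\le0$ for $w=2$. So $H^0(\gamma^*T_Y(-0))$ has weights $\le0$, while $H^1(\gamma^*T_Y(-0))$ has weights $>0$. The equations of $\cK$ at $\gamma$ therefore vanish.

A vector in $\ker d\tau$ comes from some $t^i$ with $i\ge2$, so it has negative weight. The only negative weight at $\tau(\gamma)$ is $-1$. Hence on an invariant smooth curve germ of negative weight, the finite equivariant map $\tau$ is an immersion. So $\ker d\tau=0$, and the tangent line is the only summand with $a\ge2$. Then $h^0(\gamma^*T_Y)=2n+1$, and Ran's bound proves (1).

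The weights at $\infty$ are $w-a$, which gives (2). Evaluation at $0$ maps the positive-weight part of $H^0(\gamma^*T_Y)$ isomorphically onto $A_1^\perp\oplus A_0^\perp$, which gives (3).
\end{proof}

Suppose $A_0$ is constant, of dimension $\alpha$, along a linear $\bP(U)\subset\cK^1$. The closure of the set repelled from $\bP(U)$ is then the linear subvariety $\bP(A_0\oplus U)$. It gives a finite map $\nu:\bP^\alpha\to M$ through $y$, and the inclusion $U\subset E_{1,y}$ extends to
\begin{equation}\label{eq:positive}
U\otimes\cO(1)\longrightarrow\nu^*E_1 .
\end{equation}

\subsection{Large linear subvarieties}

\begin{lem}\label{lem:linear}
Let $K\subset\cK$ be a smooth irreducible closed subvariety. Let $\Lambda\subset K$ be a linear subvariety of maximal dimension $e\ge2$ through a very general point $x$. If $b=\dim K-e\le e-1$, then $N_{\Lambda/K}$ is trivial. Moreover $\Lambda$ contains every linear subvariety of $K$ of dimension $>b$ that meets it.
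\end{lem}

\begin{proof}
Lines through $x$ are free in $K$, and $d\tau$ maps $N=N_{\Lambda/K}$ to a sum of copies of $\cO(1)$, injectively at $x$. So $N$ splits as $\cO(1)^a\oplus\cO^{b-a}$ on every line of $\Lambda$ through $x$. The resulting morphism $\bP^{e-1}\to\mathrm{Gr}(a,N_x)$ is constant, as $e-1\ge b$.

The lines of $K$ through $x$ form a smooth subvariety of $\bP(T_xK)$. Its component containing this $\bP^{e-1}$ has dimension $e-1+a$, and its Gauss map contracts $\bP^{e-1}$. The Gauss map of a nonlinear smooth projective variety is finite \cite{Zak}, so the component is linear. Its lines sweep out a linear $\bP^{e+a}$, whence $a=0$. A bundle trivial on all lines through one point is trivial \cite[I.3.2.1]{OSS}.

Thus $\Lambda$ is a fibre of a proper fibration of a neighbourhood over a $b$-dimensional base. On a projective space of larger dimension this map has compact positive-dimensional fibres, so it is constant.
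\end{proof}

\begin{lem}\label{lem:sato}
Let $\Lambda,\Lambda'\subset\cK^0$ be linear of dimension $j-1$, and suppose $\Lambda$ has trivial normal bundle in $\cK^0$. If $2j\ge m+2$, then $\tau(\Lambda)=\tau(\Lambda')$.
\end{lem}

\begin{proof}
Let $\nu,\nu':\bP^j\to M$ be the associated maps, with hyperplane bundles $H,H'$. Let $g$ be the projection to $\Lambda$ from the blow-up of the first $\bP^j$ at its base point. By assumption,
\[
\mathcal A:=Rg_*(\nu^*T_M\otimes H^{-1})\simeq\cO^{j+1}\oplus\cO(-1)^b,
\]
where $\cO^{j+1}$ comes from $T_{\bP^j}$. The cone of $g^*\mathcal A\otimes H\to\nu^*T_M$ is pulled back from $\Lambda$. Restriction to the exceptional section identifies it with $g^*[\mathcal A\to T_yM\otimes\cO]$.

A component of $\bP^j\times_M\bP^j$ through the pair of base points has dimension at least two. Let $W$ be a resolution of it mapping to the blow-up. On $W$ the bundles $H\equiv H'$ are nef and big, so $H^1(W,g^*\mathcal A\otimes H'^{-1})=0$ by Kawamata--Viehweg vanishing. Hence every map $H'\to T_M|_W$ lifts to $g^*\mathcal A\otimes H$. The lift lands in $H^{\oplus(j+1)}$, since $g^*\cO(1)$ is nef and not numerically trivial on $W$. Applying this to the Euler sequence of the second $\bP^j$ gives $\tau(\Lambda')\subset\tau(\Lambda)$.
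\end{proof}

\begin{lem}\label{lem:scroll}
Suppose a component of $\cK^1$ is covered by linear subvarieties $\bP(U)$, with $\dim U=l$ and trivial normal bundle of rank $b\ge1$, along which $A_0$ is constant. Suppose no invariant linear subvariety of $\cK$ of dimension $\ge k-1$ meets two general members of this family. Then $n-m\ge2l$.
\end{lem}

\begin{proof}
Put $n_1=n-m$ and suppose $n_1<2l$. As $A_1$ is isotropic, $b\le n_1-l<l$. Take a general one-parameter family $U_t$ with $U_0=U$. By Lemma~\ref{lem:orbit}(1), its derivative is an injection $\phi:U\to U^\perp/U$.

Let $\rho$ be the rank of $\omega$ on $U\times U'$, where $U'=U_t$ is general. The $t^2$-term of this pairing is $-\frac12\phi^*\omega$, so $\phi^*\omega$ has rank at most $\rho$. Hence $2(n_1-l)\ge2l-\rho$, and in particular $\rho>0$. The rank of $\omega$ on $(U+U')^\perp$ is at least $2n_1-4l+2\rho\ge\rho>0$.

If $2\dim A_0>m$, the two maps $\bP^\alpha\to M$ would share a curve through $y$. Then \eqref{eq:positive} would force $\rho=0$. So $2\dim A_0\le m$.

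We claim that $P_\gamma\cap P_{\gamma'}$ has a noncentral point for some $\gamma\in\bP(U)$ and $\gamma'\in\bP(U')$. If $A_0+A_0'\ne T_yM$, take $(0,\eta)$ with $\eta\neq0$ annihilating both. Otherwise $T_yM=A_0\oplus A_0'$. Take a general $v\in(U+U')^\perp$. The condition $v\perp A_1(\gamma)$ is $b<l$ linear equations on $\bP(U)$, so it has a solution, and likewise for $\gamma'$. We can then solve for $\eta$. The resulting point is noncentral because $(U+U')^\perp$ is not isotropic.

The two curves through this point lie in the same component of $\Hom(\bP^1,Y)$, so in one plane by Lemma~\ref{lem:plane}. Its limit contains $\gamma$ and $\gamma'$, a contradiction.
\end{proof}

\section{The case of Picard number one}

In this section we assume $\rho(Y/X)=1$ and derive a contradiction. The kernel of the surjection $\operatorname{Pic}Y\to\operatorname{Pic}Y^\circ=\operatorname{Pic}M$ is freely generated by the divisors in $Y\setminus Y^\circ$. If $m=0$, there is exactly one such divisor. If $m>0$, there is none and $\rho(M)=1$. In that case $H^0(M,E_1)=0$ by Proposition~\ref{prop:cone}(3), and $A_0\ne0$ on $\cK^1$ by Lemma~\ref{lem:orbit}(2).

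\begin{prop}\label{prop:notP}
$M$ is neither a point nor a projective space.
\end{prop}

\begin{proof}
Suppose $M=\bP^m$ with $m\ge0$. We have $m<n$, since otherwise $X=\operatorname{Spec}\cO(T^*\bP^n)=X_n$. We shall use that $\Omega_M$ has no nonzero sections on a line.

Assume first that $\cK^1=\emptyset$, so that $\cK$ consists of the lines of $M$ through $y$. A component of $\Hom(\bP^1,Y)$ through such a line sweeps out a locus $P$ of dimension at least $2n-m>n$. By Lemma~\ref{lem:plane}, $P$ is covered by planes of dimension $c=\operatorname{codim}P$. Those through noncentral points near $y$ lie in $Y^\circ$ and project isomorphically onto linear subspaces of $M$. If $c=m$, such a plane is a noncentral section of $Y^\circ\to M$. This is impossible, since $H^0(E_1)=H^0(\Omega_M)=0$. If $c<m$, then $P$ contains a nonzero covector at $y$. The unique plane of the family through it is $\iota$-invariant, hence lies in $T^*M$. This is also impossible.

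Now let $K$ be a component of $\cK^1$ and $\gamma\in K$ general. We show that $K$ is covered by linear subvarieties of dimension $\geq k-1$, but is not itself linear.

Let $m=0$. Near $\gamma(\infty)$ the divisor in $Y\setminus Y^\circ$ is $\{u=0\}$, where $u$ is the coordinate of weight $-1$. A linear function on $Y^\circ=\C^{2n}$ has weight one, so its polar part is $u^{-1}$ times a function of the weight-zero coordinates. If it vanishes on $\tau(K)$, it is therefore regular on $Y$, hence zero. So $\tau(K)$ is nondegenerate, and being isotropic it is not linear. Either $P_\gamma=A_1^\perp$ is not isotropic, or it is a Lagrangian subspace varying with $\gamma$. In both cases it has a noncentral point. The limit of the corresponding plane passes through $\gamma$.

Let $m>0$. If $A_0=T_yM$, then \eqref{eq:positive} gives sections of $E_1$. So there is a nonzero covector $z\in P_\gamma$. The corresponding curve lies in an $\iota$-invariant plane $\Pi$. A pointwise fixed line of $\Pi$ through $z$ would flow to a line of $M$, and so be a section of $\Omega_M$ over it. Thus $\iota=-1$ on $T_z\Pi$, and the limit of $\Pi$ lies in $K$. The nearby planes sweep out a manifold with tangent space $T_z\Pi^\perp$, which contains a neighbourhood of $z$ in $T^*M$. So the spaces $A_0^\perp$ fill $T_y^*M$, and $A_0$ is not constant on $K$. But $m\le n-k=d$, so the morphism $A_0:K\to\mathrm{Gr}(\alpha,T_yM)$ is constant on linear subvarieties of dimension $\geq k-1$. Hence $K$ is not linear.

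In both cases Lemma~\ref{lem:linear} gives a covering family $\bP(U)$ with $l\ge k$ and $b\ge1$, and $\dim A_0+b\le n-l\le d$. An invariant linear subvariety of dimension $\geq k-1$ meeting $K$ does so in dimension at least $k-1-\dim A_0>b$. It therefore meets at most one general $\bP(U)$. Lemma~\ref{lem:scroll} gives $n\ge2k$, a contradiction.
\end{proof}

\begin{prop}\label{prop:linear}
$\cK^0$ is nonempty, and all its components are linear.
\end{prop}

\begin{proof}
It is nonempty because $A_0\ne0$ on $\cK^1$. Let $\ell\in\cK^0$. As $M\not\simeq\bP^m$, we have $-K_M\cdot\ell\le m$ by \cite{CMSB}. So $\ell^*T_M$ has a trivial summand, and $\ell$ lifts to a noncentral curve in $T^*M$. The lift is a line in an $\iota$-invariant plane. The $(-1)$-eigenspace of its tangent space has dimension $r=h^0(\ell^*E_1(-1))$.

The splitting type of $T_Y$, with its $\iota$-action, is constant on nearby lifts. So $r$ is locally constant on $\cK^0$. The limits of these planes show that $\dim_\ell\cK\ge\dim_\ell\cK^0+r$, and the right side equals $\dim T_\ell\cK$. Together with Lemma~\ref{lem:orbit}, this proves that $\cK$ is smooth. It also shows that the component $K\ni\ell$ is covered by invariant linear subvarieties of dimension $\ge k-1$.

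By Lemma~\ref{lem:linear}, $K$ is covered by invariant linear $\Lambda=\bP(U_0\oplus U_1)$ with trivial normal bundle of rank $b\le d$. Put $l_i=\dim U_i$, so that $l_0+l_1\ge k$. Suppose $b\ge1$.

If $l_1=0$, then $K\subset\cK^0$. Otherwise the weights of the trivial bundle $N_\Lambda$ are $\ge0$ along $\bP(U_0)$ and $\le0$ along $\bP(U_1)$, hence zero. So $\bP(U_i)$ has trivial normal bundle of rank $b$ in $\cK^i$, and $A_0=U_0$ along $\bP(U_1)$. Lemma~\ref{lem:sato} gives $m\ge2l_0-1$. Lemma~\ref{lem:scroll}, whose hypothesis holds by Lemma~\ref{lem:linear}, gives $n-m\ge2l_1$. Thus $n\ge2k-1$, a contradiction.
\end{proof}

In particular $M$ is Fano. Fix an irreducible covering family of curves of degree $\delta$ on $M$. By \cite[Theorem~3.1]{Ara} and \cite[\S2]{Hwa}, there is a finite normal cover $\mu:\widetilde M\to M$ with the following properties. It is \'etale on an open subset which is a $\bP^j$-bundle over some $\Sigma$, and the lines in the fibres map to the curves of the family. The images of the fibres, which we call \emph{leaves}, have pairwise disjoint tangent spaces at a general point. As $\rho(M)=1$ and $M\not\simeq\bP^m$, we have $\deg\mu\ge2$. Since $M$ is simply connected, the branch divisor is nonempty and ample.

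\begin{prop}\label{prop:web}
Such a web of leaves cannot exist. Hence $\rho(Y/X)\ge2$.
\end{prop}

\begin{proof}
Remove from $M$ a subset of codimension two, so that $\widetilde M$ is smooth and the leaves define a regular foliation $\cF$ on it. A general leaf misses the ramification divisor, which is therefore $\cF$-invariant. So we may assume that $\cF$ is a subbundle of $\mu^*T_M$.

Let $\widetilde P=\cF^\perp\to T^*M$; this is the normalization of its image. The conormal bundle of a general leaf is trivial, and its sections lift lines to curves in $T^*M$. The nonzero lifts belong to one component of $\Hom(\bP^1,Y)$. They lie in a component $P$ of $\Exc(\pi)$, and the image of $\widetilde P$ is open in a component of $P^\iota$. By (a) or (b), $P$ is unibranch at noncentral points.

\emph{Step 1: transversality.} Let $\Pi$ be a general leaf. Its nonzero conormal vectors are all noncentral by \eqref{eq:conormal}. By Lemma~\ref{lem:plane} they lie on planes along which $P$ is smooth, so $P^\iota$ is smooth there. Hence none of them annihilates another sheet of $\cF$. Thus $m=2j$, and along all of $\Pi$ the other sheets of $\cF$ map isomorphically to $N_\Pi$. In particular $j\ge2$, since $M\not\simeq\bP^2$.

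\emph{Step 2: the projective connection has no poles.} The lines define a meromorphic projective connection along $\cF$. Suppose it has a pole along a prime divisor $Z\subset\widetilde M$, necessarily $\cF$-invariant, with local equation $t$. The leading coefficient is a nonzero traceless tensor $\Gamma\in S^2\cF^\vee\otimes\cF$ on $Z$. If germs of lines converge to a smooth germ in $Z$ with tangent $u$, then $\Gamma(u,u)\in\C u$. It suffices to show that such $u$ are Zariski dense.

Let $j\ge3$. We claim that at a noncentral point in the image of $\widetilde P$, the variety $P$ is locally an open subset of a projective bundle. By \S\ref{ss:models}, the only alternative is that $P=P_3$ and the point lies in $P_1\cap P_2$. The involution preserves $P_1$, $P_2$ and the pairing of $w$ with $w^*$. So $P^\iota$ is locally a smooth germ times a quadric cone of even rank. If the rank is at most two, then $P^\iota\subset P_1\cup P_2$ is covered by curves of degree $<\delta$; but it dominates $M$. Otherwise $P^\iota$ is normal and singular, whereas $\widetilde P$ is smooth. This proves the claim.

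So at noncentral points $(z,\eta)$ over $Z$, the map $\widetilde P\to T^*M$ is an immersion, and lines converge in all directions of $(T\widetilde P)^\perp$. If $\mu$ is unramified along $Z$, these directions project onto $\cF_z$. If it is ramified, put $\sigma=\partial_t\cF:\cF_z\to T_M/\cF_z$. Immersivity means $\eta\circ\sigma\ne0$, and the directions project onto $\ker(\eta\circ\sigma)$. By \eqref{eq:conormal}, the central covectors span at most a line, so $\operatorname{rk}\sigma\ge j-1\ge2$. These hyperplanes therefore sweep out a dense subset of $\cF_z$.

Let $j=2$, so that lines have anticanonical degree three. We first show that rational curves of anticanonical degree one cannot cover a divisor $M_1\subset M$. Such curves cannot break in $Y$, since $-K_M$ extends to an ample line bundle. For a general one $f$, the bundle $f^*T_M$ has exactly one negative summand. Its degree is $-1$, for otherwise $f$ would move in $T^*M$ with two points fixed. So $f^*T_M=\cO(2)\oplus\cO^2\oplus\cO(-1)$.

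The family is thus immersed along $f$ with normal bundle $\cO(-1)$. As $M_1$ is ample, some pointed curve $(f,x)$ has the same image point as a different pointed member $(f',x')$. Each has lifts to $T^*M$, or limits of such lifts, through a three-dimensional space of covectors. For $f$, only a line of these covectors is central. So both have lifts through a common noncentral $z$, and these lie in one plane by Lemma~\ref{lem:plane}. But the $\iota$-fixed lines of that plane through $z$ form a pencil, consisting of the lifts of $(f,x)$ and one vertical line. This is a contradiction.

Now take two general points on a general $\cF$-leaf in $Z$ and join them by a limit of lines. The components through these points each have degree at least two. So they coincide and have multiplicity one, and at a general point of this component the lines converge as germs. These curves join general pairs of points on a surface, so their tangent directions are dense.

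\emph{Step 3: no monodromy.} Let $\Pi,\Pi'$ be two leaves through $y$. Choose coordinates $(a,b)\in\C^j\times\C^j$ near $y$ in which the two foliations are $\{b=\mathrm{const}\}\ni\Pi$ and $\{a=\mathrm{const}\}\ni\Pi'$. The map $b$ extends to an \'etale neighbourhood of the whole of $\Pi$.

A general line $\ell\subset\Pi$ through $y$ avoids the removed subset. Let $\tilde\ell$ be the compact component of $\ell\times_M\widetilde M$ through the sheet $\Pi'$. By Step 1, $b$ is a coordinate on the $\cF$-leaf through each point of $\tilde\ell$. By Step 2, the Taylor coefficients of the projective connection in this coordinate are holomorphic on $\tilde\ell$, hence constant. So the projective structure on $\{a=\mathrm{const}\}$ does not depend on $a$.

We can thus parametrize these leaves by maps $\nu_a:\bP^j\to M$ with $b\circ\nu_a$ locally independent of $a$. The global sections $\partial_a\nu_a$ of $\nu_0^*T_M$ span the first foliation near $y$. So this sheet is single-valued along $\Pi'$, and the same holds for every sheet. But a general line in $\Pi'$ meets the branch divisor transversally, a contradiction.
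\end{proof}

\section{Classification of the exceptional fibre}

Now $\rho(Y/X)\ge2$. By \cite{BCHM}, $N^1(Y/X)$ is divided into the nef cones of finitely many small models, and all of them are smooth \cite{Nam}. We write $Y$ for any of them. By Proposition~\ref{prop:cone}(2), the contraction $Y\to Y'$ of a wall is everywhere a standard resolution. We use the following observation repeatedly. If a general segment in $N^1$ ends at $L$, and no locus flopped along it meets a compact set $\Theta$, then $L\cdot C\ge0$ for every curve $C$ meeting $\Theta$.

\subsection{Projective bundles in the exceptional locus}
A \emph{centre} is a component $P$ of $\Exc(\pi)$ which is a $\bP^c$-bundle $P\to S_P$, with $c=\operatorname{codim}P$. For a fibre $\Pi_P$ we have $TP=T\Pi_P^\perp$, and $S_P$ is symplectic of dimension $2d_P\le2d$.

\begin{lem}\label{lem:base}
Near its central fibre, $S_P$ is a minimal resolution of a rational double point or is $T^*\bP^{p-1}\times\C^{2j}$ for some $p\ge1$, $j\geq0$. The same holds if only the normalization of $P$ is such a bundle.
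\end{lem}

\begin{proof}
$S_P$ is a projective symplectic resolution of its Stein factorization $X_P\to X$. Away from the vertex, $X_P$ is singular only over theta points, where its germ is $X_{p-1}\times\C^{2j}$ with $j>0$. These occur only in case (a). There $p+q-1\ge k$ and $q-1+j\le d$, so $p-1\ge j+3$. Thus $X_P$ has dimension at most two or satisfies (b). In the second case it is standard by minimality.

It remains to exclude that its vertex is a theta point. In that case $X_P$ has three singular strata, of types $X_{p_i-1}$ with $p_1+p_2+p_3=2d_P+4$. The corresponding lines satisfy $\lambda_3=\lambda_1+\lambda_2$ in homology. Over $\lambda_i$ the bundle $P$ is $\bP(\cO^{r_i}\oplus\cO(-1)^{q_i})$, where
\[
q_i+r_i=c+1,\qquad p_i+q_i\ge k+1,\qquad p_i+r_i\ge k+1 .
\]
The degree of a projective bundle is additive modulo $c+1$, so $q_3\equiv q_1+q_2$. Hence $q_1+q_2+r_3$ or $r_1+r_2+q_3$ equals $c+1$. Adding three inequalities gives $3k+3\le2d_P+c+5\le k+2d+5$, contrary to $k\ge d+3$.
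\end{proof}

\begin{lem}\label{lem:saito}
Let $\C^*$ act on a symplectic manifold with weight $2$ on the form. If two invariant Lagrangian submanifold germs meet only at a fixed point, they are transversal.
\end{lem}

\begin{proof}
In equivariant Darboux coordinates, the intersection is the critical locus of a function $f\in\mathfrak m^3$ on the intersection of the tangent spaces. It satisfies $\xi f=2f$ for the generator $\xi$ of the action. By K.~Saito's theorem on isolated critical points \cite{Sai}, $\xi_0f=2f$ for a vector field $\xi_0$ with eigenvalues in $(0,1)$. The difference $\xi-\xi_0$ is a Koszul relation among the partials of $f$, so it has no linear part. The eigenvalues of $\xi$ are integers, so there are no variables.
\end{proof}

Call two centres $P,Q$ a \emph{theta pair} if $P\cap E=D_1$ and $Q\cap E=D_2$ are projective bundles as in \S\ref{ss:models}, and $P,Q$ meet transversally along $D_1\cap D_2=\bP^{p-1}\times\bP^{r-1}$.

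\begin{prop}\label{prop:pair}
Let $Q$ be a centre contracted by a wall without theta points. Let $P$ be a centre meeting $Q$ whose fibres are not contracted. Then $P,Q$ is a theta pair.
\end{prop}

\begin{proof}
Every component of $V=P\cap Q$ has dimension at least $d_P+d_Q$. The map $V\to S_P\times S_Q$ is finite, and its image $L$ is isotropic for the difference of the forms. So $L$ is Lagrangian.

Let $s$ be a fixed point at which $L$ is smooth, and choose an invariant Lagrangian germ transversal to $L$ at $s$. Its preimage in $P\times Q$ is Lagrangian in $Y\times Y$ and meets the diagonal in isolated fixed points. By Lemma~\ref{lem:saito}, $P$ and $Q$ are transversal at the points over $s$, and $V\to L$ is \'etale there.

We show that $L$ is a $\bP^{p-1}\times\bP^{r-1}$-bundle over some $\C^{2j}$, with $p,r\ge3$. Suppose first that $V$ has noncentral points. They lie in theta fibres, so both bases in Lemma~\ref{lem:base} have a factor $\C^{2j}$ with $j>0$. For dimension reasons $V$ has no central component. The two factors are identified away from the origin, hence everywhere, and the claim follows.

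Suppose next that $V$ is central. Then the bases have no smooth factor, and $L$ is a union of products of components of their central fibres. Exceptional curves of a rational double point form a tree, so $L$ has a smooth fixed point. Let $z\in V$ lie over it. By transversality,
\[
\dim(T_z\Pi_Q\cap T_zP)\le d_P,\qquad\dim(T_z\Pi_P\cap T_zQ)\le d_Q .
\]
The fibre $\Pi_P$ meets the flopped locus in dimension at most $d$. So a general line of $\Pi_P$ through $z$ meets that locus only at $z$, and transversally. Its strict transform under the Mukai flop meets the new centre transversally at one point $z^+$. Nearby curves through $z^+$ are strict transforms of lines in fibres of $P$ that meet $\Pi_Q$ with a prescribed normal direction. With their parametrizations, they form a family of dimension at most $d_P+d_Q+2$. Now \eqref{eq:ran} gives $d_P+d_Q\ge k-1\ge d+2$. So $d_P,d_Q\ge2$, and the claim follows.

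Thus $V\to L$ is \'etale at all fixed points, hence everywhere. So each component of $V$ has central fibre $B'\times B=\bP^{p-1}\times\bP^{r-1}$, with $B\subset\Pi_P$ and $B'\subset\Pi_Q$. The form $\omega$ gives $N_{B/\Pi_P}\simeq N_{B'/\Pi_Q}^\vee$, so $N_{B/\Pi_P}$ has no sections along $B'$.

Write $P\cap E=\bP(\mathcal W)$, with $\mathcal W$ twisted so that $B'\times B$ is given by a subbundle $\cO(0,-a)\subset\mathcal W$. Then $B$ lies in the span of the global sections of $\mathcal W$. These vanish in $N_{B/\Pi_P}$, so they lie in every affine tangent space of $B$. Hence $B$ is linear, and by symmetry so is $B'$. It follows that $\mathcal W=\cO^r\oplus\cO(-1)^q$, and symmetrically for $Q$. The trivial summand is unique, so $V$ is connected.
\end{proof}

\begin{lem}\label{lem:meet}
Let $R$ be a component of the locus contracted by a wall. Let $P$ be a component of $\Exc(\pi)$ with $\dim P>n$ that meets $R$. Then $P\cap R\cap E$ contains a contracted curve.
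\end{lem}

\begin{proof}
Otherwise $P\cap R\to Y'$ is finite, by the contracting action. Write $\dim R=n+d_R$. The image of $R\cap E$ is isotropic in each leaf, so has dimension at most $d_R<\dim(P\cap R)$. Hence $P\cap R$ has a noncentral point. There it contains a curve in the class of the lines of $R$, by \S\ref{ss:models}. This contradicts finiteness.
\end{proof}

\subsection{The exceptional fibre}

\begin{prop}\label{prop:fibre}
In some model, $E=D_1\cup D_2$ for a theta pair.
\end{prop}

\begin{proof}
\emph{No wall has theta points.} Otherwise choose a theta point of $Y'$ with $\deg\beta_3$ minimal; we may take it over $o$. The components $P,Q$ which are $P_1,P_2$ there cannot be $P_3$ at another point of $Y'$. So their normalizations are projective bundles. By Lemma~\ref{lem:base}, they form a theta pair whose central fibre $\Theta$ is this theta fibre.

Let $L$ be general on the wall and $H$ a general ample class. Follow the segment from $L+\epsilon H$ to $-L+\epsilon H$. It is positive on $\beta_1$ and $\beta_2$, so by Lemma~\ref{lem:meet} no flopped locus meets $\Theta$. Letting $\epsilon\to0$, we see that every curve meeting $\Theta$ is contracted to $Y'$. Thus $E=\Theta$ and $Y'=X$, a contradiction.

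\emph{A theta pair exists.} Every wall now gives a Mukai flop of disjoint centres. Take one such centre $P$ and follow the corresponding segment. If no flopped locus met $P$, the same argument would make $E$ a single plane, contrary to $\rho(Y/X)\geq2$. At the first wall that meets $P$, Proposition~\ref{prop:pair} gives a theta pair $P,Q$. Put $\Theta=D_1\cup D_2$.

\emph{There is nothing else in $E$.} Follow a general segment from an ample class to an anti-ample class of this model. By Lemma~\ref{lem:meet}, at the first wall meeting $\Theta$ the only flopped centre meeting $\Theta$ is $P$ or $Q$; say it is $P$. After the flop, $\Theta$ becomes $\Theta^+=D_1^+\cup D_2^+$. Here $D_1^+=\bP(\mathcal W^\vee)$, and $D_2^+$ is the image of the blow-up of $D_2$ along $D_1\cap D_2$.

This blow-up is a $\bP^p$-bundle over $\bP^{r-1}\times\bP^{q-1}$. Its cone of curves is spanned by the rulings of its exceptional divisor $\bP^{p-1}\times\bP^{r-1}\times\bP^{q-1}$. So the curves of $\Theta^+$ are spanned by the lines of the new centre $P^+$ and the minimal sections of $D_1^+$, and curves of the latter class cover $D_2^+$.

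The lines of $P^+$ stay positive on the rest of the segment. By Lemma~\ref{lem:meet}, the next wall meeting $\Theta^+$ therefore contracts a centre $R\supset D_2^+$. By Proposition~\ref{prop:pair}, $P^+,R$ is a theta pair, and its central fibre is $\Theta^+$. We can thus repeat the argument to the end of the segment.

Suppose a curve $C\subset E$ meets $\Theta$ without lying in it. Its strict transform always meets the current $\Theta$ without lying in it, so it is never contained in a flopped locus. The final anti-ample class is then nonnegative on $C$, which is absurd. Since $E$ is connected, $E=\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a counterexample as in Proposition~\ref{prop:cone}. By Propositions~\ref{prop:web} and~\ref{prop:fibre}, we may assume $E=D_1\cup D_2$, with $n=p+q+r-2+j$. Writing $\chi$ for the character of weight one, we have in equivariant $K$-theory
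\[
T_Y|_{D_i}=T_{D_i}+\chi^2\,\Omega_{D_i}+2j\,\chi .
\]
After conjugation, the action on $D_1$ is given by weights on the coordinates $u,v,w$. It determines the action on $D_2$, because $\omega$ pairs the two normal bundles of $D_1\cap D_2$. Give the dual coordinates the complementary weights and $\C^{2j}$ weight one. This defines an action on $Y(p,q,r)\times\C^{2j}$ with the same fixed components and normal classes along $E$. One of these is a source, so the action on $X(p,q,r)\times\C^{2j}$ is good.

Both varieties have rational singularities. The Atiyah--Bott formula therefore shows that their coordinate rings have the same Hilbert series. As $X$ has no function of weight one, $j=0$, and $D_1$ is Lagrangian.

Filter $R=\C[X]$ by the order of vanishing along $D_1$. We get an injection of graded Poisson algebras
\[
\operatorname{gr}R\hookrightarrow\cO(T^*D_1)=\C[X(p,q,r)].
\]
The equality holds because $T^*D_1=\{u\ne0\}$ has complement of codimension at least two in $Y(p,q,r)$. By the equality of Hilbert series, the injection is an isomorphism.

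The Euler field $\xi$, restricted to $D_1$, is a function of weight two on $T^*D_1$. Lift it to $f\in R_2$. With the appropriate sign, the derivation $\xi\pm\{f,\cdot\}$ preserves each $R_a$ and acts on $\operatorname{gr}^iR$ as multiplication by $2i$. Its eigenspaces split the filtration multiplicatively. Thus $X\simeq X(p,q,r)$ is standard, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:third}]
We have $k\ge2d$ and $k\ge d+3$. We argue by induction on the dimension under these two conditions. As in the proof of Proposition~\ref{prop:cone}, all points near $o$ other than $o$ are standard. At a theta point with $p\ge q,r$ and $j\ge1$, we would have $k\le q+r-1\le2(d-j)+1<2d$. So $\Sing X$ is smooth away from $o$, and case (b) applies.
\end{proof}

\begin{rem}\label{rem:quiver}
Take the Nakajima quiver variety for one vertex with $g\geq2$ loops, dimension $2$ and framing $2g-2$, and split off the factor $\C^{2g}$ of traces. The result $X$ has dimension $14g-16$ and a projective symplectic resolution by variation of GIT. By the dimension formula for the strata \cite{CB}, $\Sing X$ has exactly two irreducible components, both of dimension $6g-6=\frac37(\dim X+2)$. They parametrize representations with an unframed simple summand of dimension one or two. In this range the singular locus of a standard germ has one or three components, so $X$ is not standard. For $g\ge6$ we have $6g-6\le n-4$. Hence local irreducibility cannot be dropped from Theorem~\ref{thm:main}(a).
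\end{rem}

\begin{thebibliography}{CMSB}
\bibitem[ASV]{ASV} E.~Amerik, A.~Soldatenkov, M.~Verbitsky, \emph{Birational geometry of hyperk\"ahler manifolds and the Hu--Yau conjecture}, arXiv:2510.24454.
\bibitem[Ara]{Ara} C.~Araujo, \emph{Rational curves of minimal degree and characterizations of projective spaces}, Math. Ann. 335 (2006).
\bibitem[Bea]{Bea} A.~Beauville, \emph{Symplectic singularities}, Invent. Math. 139 (2000).
\bibitem[BCHM]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon, J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).
\bibitem[BF]{BF} M.~Brion, B.~Fu, \emph{Symplectic resolutions for conical symplectic varieties}, Int. Math. Res. Not. (2015).
\bibitem[CC+]{CC} Y.~Chen, S.-K.~Chiu, M.~Hallgren, G.~Sz\'ekelyhidi, T.~D.~T\^o, F.~Tong, \emph{On K\"ahler--Einstein currents}, arXiv:2502.09825.
\bibitem[CMSB]{CMSB} K.~Cho, Y.~Miyaoka, N.~Shepherd-Barron, \emph{Characterizations of projective space and applications to complex symplectic manifolds}, Adv. Stud. Pure Math. 35 (2002).
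\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001).
\bibitem[Ein]{Ein} L.~Ein, \emph{Varieties with small dual varieties II}, Duke Math. J. 52 (1985).
\bibitem[Fle]{Fle} H.~Flenner, \emph{Divisorenklassengruppen quasihomogener Singularit\"aten}, J. Reine Angew. Math. 328 (1981).
\bibitem[Hwa]{Hwa} J.-M.~Hwang, \emph{Base manifolds for fibrations of projective irreducible symplectic manifolds}, Invent. Math. 174 (2008).
\bibitem[Kal]{Kal} D.~Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006).
\bibitem[Kaw]{Kaw} Y.~Kawamata, \emph{On the length of an extremal rational curve}, Invent. Math. 105 (1991).
\bibitem[Keb]{Keb} S.~Kebekus, \emph{Families of singular rational curves}, J. Algebraic Geom. 11 (2002).
\bibitem[LL]{LL} D.~Li, Y.~Li, \emph{Isolated symplectic singularities admitting symplectic resolutions}, arXiv:2611.04630.
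\bibitem[LX]{LX} Y.~Liu, C.~Xu, \emph{K-stability of cubic threefolds}, Duke Math. J. 168 (2019).
\bibitem[Nam]{Nam} Y.~Namikawa, \emph{Flops and Poisson deformations of symplectic varieties}, Publ. RIMS 44 (2008).
\bibitem[NO]{NO} Y.~Namikawa, Y.~Odaka, \emph{Canonical torus action on symplectic singularities}, preprint (2025).
\bibitem[Oda]{Oda} Y.~Odaka, \emph{Symplectic singularity as hyperK\"ahler cone}, arXiv:2610.35510.
\bibitem[OSS]{OSS} C.~Okonek, M.~Schneider, H.~Spindler, \emph{Vector bundles on complex projective spaces}, Birkh\"auser, 1980.
\bibitem[Ran]{Ran} Z.~Ran, \emph{Hodge theory and deformations of maps}, Compositio Math. 97 (1995).
\bibitem[Sai]{Sai} K.~Saito, \emph{Quasihomogene isolierte Singularit\"aten von Hyperfl\"achen}, Invent. Math. 14 (1971).
\bibitem[Sat]{Sato} E.~Sato, \emph{Projective manifolds swept out by large-dimensional linear spaces}, Tohoku Math. J. 49 (1997).
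\bibitem[WW]{WW} J.~Wierzba, J.~Wi\'sniewski, \emph{Small contractions of symplectic 4-folds}, Duke Math. J. 120 (2003).
\bibitem[XZ1]{XZvol} C.~Xu, Z.~Zhuang, \emph{Boundedness of log Fano cone singularities and discreteness of local volumes}, arXiv:2404.17134.
\bibitem[XZ2]{XZ} C.~Xu, Z.~Zhuang, \emph{Stable degeneration, non-degenerate forms, and Kaledin's conjecture}, with an appendix by H.~Guenancia, arXiv:2606.02401.
\bibitem[Zak]{Zak} F.~Zak, \emph{Tangents and secants of algebraic varieties}, Amer. Math. Soc., 1993.
\end{thebibliography}

\end{document}
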